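\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\id}{{\rm id}}
\newcommand{\HS}{{\rm HS}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[The deficit in the Gaussian correlation inequality]{The sharp quantitative Gaussian correlation inequality and a non-symmetric extension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Gaussian correlation inequality, Talagrand's correlation inequality, heat flow}

\begin{abstract}
Nakamura and Tsuji proved that two convex sets with a common Gaussian barycenter are nonnegatively correlated. We add to their inequality a dimension-free remainder, which is computed from the measures and covariance matrices of the two sets and vanishes only in the case of equality. When the sets are centered and at least one of them is symmetric, we obtain the remainder of optimal order. This gives the exact analogue of Talagrand's correlation inequality for symmetric convex sets, and closes the logarithmic gap left by De, Nadimpalli, and Servedio. The proof is based on an explicit subsolution of the heat equation and on an extension of Royen's monotonicity theorem to arbitrary convex sets.
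\end{abstract}

\maketitle

\section{Introduction}
Let $X$ be a standard Gaussian random vector in $\R^n$ and let $\gamma$ be its law. Two events $\{X\in K_1\}$ and $\{X\in K_2\}$ are independent when they depend on orthogonal sets of directions, as two perpendicular slabs do. We are interested in how much correlation is forced when they share some directions.

The qualitative answer is the Gaussian correlation inequality
\begin{equation}\label{e:GCI}
\gamma(K_1\cap K_2)\ge\gamma(K_1)\gamma(K_2).
\end{equation}
Let us recall some of its history. For symmetric convex sets, it was proved by Khatri \cite{Kha} and \v{S}id\'ak \cite{Sid} when one set is a slab, by Pitt \cite{Pitt} in the plane, and by Royen \cite{Roy} in general; see also \cite{LM}, and \cite{Mil} for Milman's second proof. For a convex set $K$ with nonempty interior, let $\gamma_K$ be $\gamma$ conditioned on $K$, and let ${\rm bar}_\gamma(K)$ be the mean of $\gamma_K$. Answering a question of Szarek and Werner \cite{SW}, Nakamura and Tsuji \cite{NT} proved \eqref{e:GCI} whenever ${\rm bar}_\gamma(K_1)={\rm bar}_\gamma(K_2)$. They also showed that equality then forces
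\begin{equation}\label{e:Split}
K_1=\overline K_1\times E,\qquad K_2=E^\perp\times\overline K_2
\end{equation}
up to null sets, for a subspace $E$ and convex sets $\overline K_1\subset E^\perp$, $\overline K_2\subset E$.

Their inequality has since been strengthened in two ways. Milman, Nakamura, and Tsuji \cite{MNT} proved
\begin{equation}\label{e:CRS}
\gamma(K_1\cap K_2)\gamma(K_1+K_2)\ge\gamma(K_1)\gamma(K_2)
\end{equation}
for centered convex sets, that is, those with barycenter $0$; see also \cite{MNT2}. Ammari \cite[Section 4]{Amm} obtained a correction to \eqref{e:GCI} depending on the common barycenter. Neither result gives a gain for two non-parallel symmetric slabs.

A quantity that does detect the shared directions is
\[
\omega=\omega(K_1,K_2):=\Tr\big(M(K_1)M(K_2)\big),\qquad M(K):=\gamma(K)\big(\id_n-\Cov(\gamma_K)\big).
\]
We will see that $M(K)\ge0$, that $0\le\omega<1$, and that $\omega=0$ exactly when \eqref{e:Split} holds. For centered sets, $\omega/2$ is the inner product in $L^2(\gamma)$ of the degree-two Hermite components of $\one_{K_1}$ and $\one_{K_2}$. De, Nadimpalli, and Servedio \cite{DNS} proved that, if both sets are symmetric, then
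\begin{equation}\label{e:DNS}
\gamma(K_1\cap K_2)-\gamma(K_1)\gamma(K_2)\ge c\,\frac{\omega}{\log^2(e/\omega)}.
\end{equation}
Their model was Talagrand's inequality \cite{Tal} for increasing subsets of the discrete cube, in which the logarithm appears to the first power. They showed that \eqref{e:DNS} is within a logarithmic factor of the best possible bound, and left that gap open.

This suggests two questions. (i) Is there a quantitative form of the theorem of Nakamura and Tsuji? (ii) What is the correct power of the logarithm in \eqref{e:DNS}? Our first result answers (i). Here and below, $c$ and $C$ denote positive absolute constants, which may change from line to line and never depend on $n$. The remainder terms are read as $0$ when $\omega=0$.

\begin{theorem}\label{t:Main}
Let $K_1,K_2\subset\R^n$ be convex sets with nonempty interior such that ${\rm bar}_\gamma(K_1)={\rm bar}_\gamma(K_2)=b$. Then
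\[
\gamma(K_1\cap K_2)\ge e^{|b|^2/2}\Big(\gamma(K_1)\gamma(K_2)+c\,\frac{\omega}{\log^2(e/\omega)}\Big).
\]
\end{theorem}

This contains the inequality of \cite{NT} for two sets, its case of equality, and \eqref{e:DNS}. The new part is the remainder; for the barycentric factor see \cite{Amm}. Our second result answers (ii).

\begin{theorem}\label{t:Sharp}
Let $K_1,K_2\subset\R^n$ be centered convex sets with nonempty interior. Then
\[
\frac{\gamma(K_1\cap K_2)+\gamma(K_1\cap(-K_2))}{2}-\gamma(K_1)\gamma(K_2)\ge c\,\frac{\omega}{\log(e/\omega)}.
\]
In particular, if at least one of the two sets is symmetric, then
\begin{equation}\label{e:Sharp}
\gamma(K_1\cap K_2)-\gamma(K_1)\gamma(K_2)\ge c\,\frac{\omega}{\log(e/\omega)}.
\end{equation}
\end{theorem}

We make three remarks.
\begin{enumerate}
\item The order of the right-hand side of \eqref{e:Sharp} as $\omega\to0$ is optimal, already for symmetric intervals; see Section \ref{s:Equality}.
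\item We do not know whether \eqref{e:Sharp} holds when neither set is symmetric. In that case our results place the optimal power of the logarithm between $1$ and $2$.
\item These theorems do not imply \eqref{e:CRS}, which is much stronger for small bounded sets.
\end{enumerate}

The proof of \eqref{e:DNS} uses a monotonicity property contained in Royen's work, and we need a version of it without symmetry. Let $J(x_1,x_2):=(x_2,x_1)$ on $\R^n\times\R^n$, and let $Z_\rho$ be a centered Gaussian vector in $\R^{2n}$ with covariance $\Sigma_\rho:=\id_{2n}+\rho J$. For a function $f\ge0$ on $\R^{2n}$, put
\[
m_\rho(f):=\inf_{\theta\in\R^{2n}}\E\big[f(Z_\rho)e^{\langle\theta,Z_\rho\rangle}\big].
\]

\begin{theorem}\label{t:Mono}
For arbitrary convex sets $L_1,L_2\subset\R^n$, the function $\rho\mapsto m_\rho(\one_{L_1\times L_2})$ is nondecreasing on $[0,1)$.
\end{theorem}

For symmetric sets the infimum is attained at $\theta=0$, and this is Royen's monotonicity theorem. We deduce the general case from it.

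Let us explain where the logarithm is saved. In \cite{DNS}, $\omega/2$ is the derivative of $\PP(Z_\rho\in K_1\times K_2)$ with respect to $\rho^2$ at $\rho=0$. This is an endpoint of the interval on which that analytic function is controlled, and estimating a derivative at an endpoint costs two logarithms, as in Markov's inequality for polynomials. We keep their idea of using analyticity, but apply it to a different function $\Psi$, with $\Psi'(0)\ge\omega$. In the setting of Theorem \ref{t:Sharp}, $\Psi$ is controlled on both sides of the origin, and Bernstein's inequality costs only one logarithm. The main work is to bound $\Psi$ by the deficit in \eqref{e:GCI}.

The paper is organized as follows. In Section \ref{s:Heat} we construct a subsolution of the heat equation, which bounds the correlation from below by an integral with a nonnegative integrand. In Section \ref{s:Mono} we prove Theorem \ref{t:Mono} and use it to reduce matters to $\rho\le\frac12$. Theorems \ref{t:Main} and \ref{t:Sharp} are proved in Section \ref{s:Proof}. Section \ref{s:Equality} treats sharpness and the case of equality.

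\section{A subsolution of the heat equation}\label{s:Heat}
Monotonicity along the heat flow is a classical route to Brascamp--Lieb inequalities \cite{CLL,BCCT}, and its interplay with the Legendre transform was exploited in \cite{CGNT}. The construction of this section is in the same spirit.

\subsection{Preliminaries}
We write $P_th(x):=\E h(x+\sqrt tX)$ for the heat semigroup in any dimension. We use two standard facts. First, a translate of $\gamma$ conditioned on a convex set satisfies the Poincar\'e inequality with constant $1$ \cite{BL}; in particular, its covariance is at most the identity. Second, for smooth $g$ and $\kappa>0$,
\begin{equation}\label{e:Grad}
g\ge0,\quad\nabla^2g\le\kappa\,\id\quad\Longrightarrow\quad|\nabla g|^2\le2\kappa g,
\end{equation}
as one sees by evaluating $g$ at $x-\nabla g(x)/\kappa$.

\begin{lemma}\label{l:Heat}
Let $K\subset\R^n$ be convex with nonempty interior. For $t>0$, put $V_t:=-\log P_t\one_K\ge0$ and $M_t:=e^{-V_t}\nabla^2V_t$. Then $\nabla V_1(0)=-{\rm bar}_\gamma(K)$, $M_1(0)=M(K)$, and the following hold.
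\begin{enumerate}
\item $0\le\nabla^2V_t\le t^{-1}\id_n$ and $|\nabla V_t|^2\le2V_t/t$.
\item $\|\nabla^2V_t\|_\HS^2\le4V_t/t^2$.
\item $\|\partial_u\nabla^2V_t\|_\HS\le2t^{-3/2}$ for every unit vector $u$.
\item $\frac{t_0}{t}P_{t-t_0}M_{t_0}\le M_t\le P_{t-t_0}M_{t_0}$ for $0<t_0<t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $x$ and let $\mu$ be $\gamma$ conditioned on $(K-x)/\sqrt t$. Then
\begin{equation}\label{e:Cumulant}
V_t(x+\sqrt ty)=V_t(x)+\tfrac12|y|^2-\log\int e^{\langle y,\cdot\rangle}\,d\mu.
\end{equation}
Thus $-\sqrt t\,\nabla V_t(x)$ is the mean of $\mu$, and $t\nabla^2V_t(x)=\id_n-\Cov(\mu)$. Together with \eqref{e:Grad}, this gives the two identities and (1).

Let $\lambda_j\in(0,1]$ be the eigenvalues of $\Cov(\mu)$. The relative entropy of $\mu$ with respect to $\gamma$ equals $V_t(x)$. Since Gaussians maximize entropy for a given covariance,
\[
V_t(x)\ge\frac12\sum_j(\lambda_j-1-\log\lambda_j)\ge\frac14\sum_j(1-\lambda_j)^2,
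\]
which is (2).

Let $Y$ be a random vector with law $\mu$, minus its mean. For a symmetric matrix $T$, \eqref{e:Cumulant} and the Poincar\'e inequality give
\begin{align*}
t^{3/2}\big|\Tr(T\partial_u\nabla^2V_t(x))\big|&=\big|\E[\langle u,Y\rangle\langle TY,Y\rangle]\big|\le\Var(\langle TY,Y\rangle)^{1/2}\\
&\le2(\E|TY|^2)^{1/2}\le2\|T\|_\HS.
\end{align*}
This is (3).

Finally, differentiating $\partial_tV_t=\frac12\Delta V_t-\frac12|\nabla V_t|^2$ twice yields
\[
(\partial_t-\tfrac12\Delta)M_t=-e^{-V_t}(\nabla^2V_t)^2,
\]
which is a form of the covariance equation in Eldan's stochastic localization \cite{Eld}. By (1), the right-hand side lies between $-M_t/t$ and $0$. Hence $\langle M_tu,u\rangle$ is a supersolution of the heat equation and $t\langle M_tu,u\rangle$ is a subsolution. Both are bounded for $t\ge t_0$, so (4) follows from the maximum principle.
\end{proof}

From now on, $K_1,K_2$ and $b$ are as in Theorem \ref{t:Main}, and $V^{(i)}_t$, $M^{(i)}_t$ are the functions associated with $K_i$. We put
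\[
\bb:=(b,b)\in\R^{2n},\qquad\beta:=\gamma(K_1)\gamma(K_2),\qquad\delta:=e^{-|b|^2/2}\gamma(K_1\cap K_2)-\beta.
\]
Parts (1) and (2) of Lemma \ref{l:Heat}, at $t=1$ and $x=0$, give
\begin{equation}\label{e:Apriori}
|b|^2\le\log(1/\beta),\qquad0\le\omega\le2\beta\log(1/\beta)\le\min\{2/e,\,2\sqrt\beta\}.
\end{equation}
We will study the function
\[
\phi(\rho):=e^{\rho|b|^2}\,\PP(Z_\rho-\rho\bb\in K_1\times K_2),\qquad0\le\rho<1,
\]
which satisfies $\phi(0)=\beta$.

\subsection{The subsolution}
Let $|r|<t$. For $z=(z_1,z_2)\in\R^{2n}$, write
\[
p_i:=\nabla V^{(i)}_t(z_i),\quad p:=(p_1,p_2),\quad A_i:=\nabla^2V^{(i)}_t(z_i),\quad H:={\rm diag}(A_1,A_2).
\]
The map $z\mapsto rJp$ has Lipschitz constant at most $|r|/t<1$. Hence the equation
\begin{equation}\label{e:Change}
\xi=z+rJp
\end{equation}
determines $z$ as a smooth function of $(t,r,\xi)$, for all $\xi\in\R^{2n}$. We regard $p$, $A_i$ and $H$ as functions of $(t,r,\xi)$ as well, and define
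\[
U(t,r,\xi):=V^{(1)}_t(z_1)+V^{(2)}_t(z_2)+r\langle p_1,p_2\rangle.
\]
By Lemma \ref{l:Heat}(1),
\begin{equation}\label{e:ULower}
U\ge(1-|r|/t)\big(V^{(1)}_t(z_1)+V^{(2)}_t(z_2)\big)\ge0.
\end{equation}

\begin{lemma}\label{l:Sub}
We have $\nabla_\xi U=p$ and $\nabla^2_\xi U=H(\id_{2n}+rJH)^{-1}$. Moreover, the operator $\mathcal L:=\frac12\sum_{k=1}^n(\partial_{\xi_{1,k}}+\partial_{\xi_{2,k}})^2-\partial_t-\partial_r$ satisfies
\[
\mathcal Le^{-U}\ge r\Big(1-\frac rt\Big)\Tr(A_1A_2)\,e^{-U},\qquad0\le r<t.
\]
\end{lemma}

\begin{proof}
By \eqref{e:Change}, $\langle p,d\xi\rangle=\langle p,dz\rangle+r\langle Jp,dp\rangle+2\langle p_1,p_2\rangle\,dr$. Using the equation for $\partial_tV_t^{(i)}$, we obtain
\begin{align*}
dU&=\tfrac12(\Tr H-|p|^2)\,dt+\langle p,dz\rangle+r\langle Jp,dp\rangle+\langle p_1,p_2\rangle\,dr\\
&=\tfrac12(\Tr H-|p|^2)\,dt+\langle p,d\xi\rangle-\langle p_1,p_2\rangle\,dr.
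\end{align*}
This identifies the first derivatives of $U$. The formula for the Hessian follows from $\partial z/\partial\xi=(\id_{2n}+rJH)^{-1}$.

In $e^U\mathcal Le^{-U}$ the terms containing $p$ are $\frac12|p_1+p_2|^2-\frac12|p|^2-\langle p_1,p_2\rangle=0$. Expanding $\nabla_\xi^2U=\sum_{j\ge0}(-r)^jH(JH)^j$, we are left with
\begin{align*}
e^U\mathcal Le^{-U}&=\tfrac12\Tr H-\tfrac12\Tr\big((\id_{2n}+J)\nabla_\xi^2U\big)\\
&=\sum_{k\ge1}r^{2k-1}\Big(\Tr\big((A_1A_2)^k\big)-\frac r2\Tr\big(A_1(A_2A_1)^k+A_2(A_1A_2)^k\big)\Big).
\end{align*}
Put $T:=A_1^{1/2}A_2A_1^{1/2}\ge0$. Then $\Tr((A_1A_2)^k)=\Tr T^k\ge0$, and
\[
\Tr\big(A_1(A_2A_1)^k\big)=\Tr(A_1T^k)\le t^{-1}\Tr T^k.
\]
The same bound holds with the indices exchanged. So the $k$-th term of the series is at least $r^{2k-1}(1-r/t)\Tr T^k\ge0$, and we keep the first one.
\end{proof}

Fix $0<\rho<1$ and let $(B_s)_{s\ge0}$ be a standard Brownian motion in $\R^n$. For $0\le s\le\rho$, we evaluate all of the above quantities at the random point
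\begin{equation}\label{e:Path}
t=1-s,\qquad r=\rho-s,\qquad\xi=(B_s,B_s)-\rho\bb.
\end{equation}
Note that $0\le r/t\le\rho$.

\begin{proposition}\label{p:Duhamel}
Along \eqref{e:Path}, we have $\E e^{-U}\ge\beta e^{-\rho|b|^2}$ for every $s\in[0,\rho]$, and
\[
\phi(\rho)-\beta\ge(1-\rho)\int_0^\rho(\rho-s)\,e^{\rho|b|^2}\,\E\big[\Tr(A_1A_2)e^{-U}\big]\,ds.
\]
\end{proposition}

\begin{proof}
By It\^o's formula, $e^{-U}$ is a local martingale plus the time integral of $\mathcal Le^{-U}\ge0$. It is bounded by \eqref{e:ULower}. So we may take expectations, by localization together with bounded and monotone convergence.

At $s=0$ the solution of \eqref{e:Change} is $z=0$, with $p=-\bb$, and thus $e^{-U}=\beta e^{-\rho|b|^2}$. At $s=\rho$ we have $z=\xi$, and thus
\[
\E e^{-U}=\E\prod_{i=1,2}P_{1-\rho}\one_{K_i}(B_\rho-\rho b)=e^{-\rho|b|^2}\phi(\rho).
\]
Both assertions now follow from Lemma \ref{l:Sub}.
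\end{proof}

\begin{remark}
For $b=0$, letting $\rho\to1$ in $\phi(\rho)\ge\beta$ already proves \eqref{e:GCI} for all centered convex sets. This proof uses neither Royen's theorem nor the inverse Brascamp--Lieb inequality. The factor $1-\rho$ destroys the gain in this limit, and that is why the next section is needed.
\end{remark}

\section{Proof of Theorem \ref{t:Mono}}\label{s:Mono}
The following statement is what Royen's argument establishes; see also \cite{LM} and \cite[Section 1.3]{DNS}.

\begin{theorem}[Royen \cite{Roy}]\label{t:Royen}
If $L_1,L_2\subset\R^n$ are symmetric convex sets, then $\rho\mapsto\PP(Z_\rho\in L_1\times L_2)$ is nondecreasing on $[0,1]$.
\end{theorem}

\subsection{Removing the symmetry}
We pass to the sum and the difference of two independent copies. This is the device behind Ball's inequality in \cite{NT}, and we use it in an infinitesimal form.

\begin{proof}[Proof of Theorem \ref{t:Mono}]
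Let $L:=L_1\times L_2$. If $0\notin{\rm int}\,L$, then $L$ lies in a half-space through the origin and $m_\rho(\one_L)=0$ for all $\rho\in[0,1)$. So we assume that $0\in{\rm int}\,L$.

For a Borel set $A\subset\R^{2n}$, put $Q_A(\rho,\xi):=\PP(\xi+Z_\rho\in A)$. This function is smooth for $|\rho|<1$ and solves $\partial_\rho Q_A=\nabla_1\cdot\nabla_2Q_A$, where $\nabla_i$ is the gradient in $\xi_i$. For fixed $\rho$, its derivatives are bounded uniformly in $A$ and $\xi$. We claim that $Q:=Q_L$ satisfies
\begin{equation}\label{e:Mixed}
\nabla_1\cdot\nabla_2\log Q\ge0,\qquad0\le\rho<1.
\end{equation}
Fix $\xi$. For $y\in\R^{2n}$, the set
\[
L(y):=\Big\{x\in\R^{2n}:\ \xi+\frac{y+x}{\sqrt2}\in L,\ \ \xi+\frac{y-x}{\sqrt2}\in L\Big\}
\]
is a product of two symmetric convex subsets of $\R^n$, possibly empty. If $Z_\rho'$ is an independent copy of $Z_\rho$, then $(Z_\rho\pm Z_\rho')/\sqrt2$ are again independent copies of $Z_\rho$. Therefore
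\[
Q\Big(\rho,\xi+\frac\eta{\sqrt2}\Big)\,Q\Big(\rho,\xi-\frac\eta{\sqrt2}\Big)=\E\,Q_{L(Z_\rho)}(\rho,\eta).
\]
Apply $\nabla_{\eta_1}\cdot\nabla_{\eta_2}$ at $\eta=0$. The left-hand side becomes $Q^2\,\nabla_1\cdot\nabla_2\log Q$. The right-hand side becomes an average over $y$ of the numbers $\partial_\rho Q_{L(y)}(\rho,0)$, and these are nonnegative by Theorem \ref{t:Royen}. This proves \eqref{e:Mixed}.

Now $\log m_\rho(\one_L)$ is the minimum over $\theta$ of
\[
\log\E\big[\one_L(Z_\rho)e^{\langle\theta,Z_\rho\rangle}\big]=\tfrac12\langle\theta,\Sigma_\rho\theta\rangle+\log Q(\rho,\Sigma_\rho\theta).
\]
This function of $\theta$ is coercive and has a positive definite Hessian. Hence its minimizer is unique and depends smoothly on $\rho$. At the minimizer we have $\nabla\log Q=-\theta$, and so
\begin{align*}
\frac d{d\rho}\log m_\rho(\one_L)&=\langle\theta_1,\theta_2\rangle+\frac{\nabla_1\cdot\nabla_2Q}{Q}+\langle\nabla\log Q,J\theta\rangle\\
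&=\frac{\nabla_1\cdot\nabla_2Q}{Q}-\langle\theta_1,\theta_2\rangle=\nabla_1\cdot\nabla_2\log Q\ge0.\qedhere
\end{align*}
\end{proof}

\subsection{From $m_\rho$ to $\phi(\rho)$}
Proposition \ref{p:Duhamel} concerns $\phi(\rho)$, in which no infimum is taken. We show next that dropping the infimum costs only a constant factor when the deficit is small.

\begin{proposition}\label{p:Quasi}
We have $\delta\ge0$. Moreover, there is an absolute constant $\varepsilon_0\in(0,1)$ such that, if $\delta\le\varepsilon_0\beta$, then
\[
\phi(\rho)-\beta\le C\delta,\qquad0\le\rho\le\tfrac12.
\]
\end{proposition}

We recall three properties of a real log-concave random variable $\zeta$ with mean zero and variance $v^2>0$; see \cite[Section 5]{LV}. We have $\PP(\zeta\ge0)\ge1/e$, the density of $\zeta$ is at most $1/v$, and $\PP(|\zeta|>\lambda v)\le e^{1-\lambda}$ for $\lambda>0$. The second property gives $\E\zeta_+=\frac12\E|\zeta|\ge v/8$. Using $e^x\ge1+x+\frac12x_+^2$ for the lower bound and the third property for the upper bound, we get
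\begin{equation}\label{e:Laplace}
\E e^\zeta\ge1+cv^2\quad\text{for all }v,\qquad\E e^\zeta\le1+Cv^2\quad\text{for }v\le\tfrac12.
\end{equation}

\begin{proof}
Put $\varepsilon:=\delta/\beta$ and
\[
f(x):=\one_{K_1\times K_2}(x+\bb)\,e^{-\langle\bb,x\rangle-|b|^2},\qquad\Lambda_\rho(\theta):=\log\frac{\E[f(Z_\rho)e^{\langle\theta,Z_\rho\rangle}]}{\beta}.
\]
A Gaussian change of variables shows that $\E f(Z_\rho)=\phi(\rho)$. Let $\mu=\mu_1\otimes\mu_2$ be the measure with density $f/\beta$ with respect to the standard Gaussian measure on $\R^{2n}$. It is the centered translate of $\gamma_{K_1}\otimes\gamma_{K_2}$. Since $0\le\nabla^2\Lambda_0\le\id_{2n}$, we have $0\le\Lambda_0(\theta)\le\frac12|\theta|^2$, and $m_0(f)=\beta$.

The functional $m_\rho$ is unchanged when its argument is multiplied by the exponential of a linear function. Thus Theorem \ref{t:Mono} applies to $f$, to its translates, and to its restrictions to products of convex sets. The choice $\theta=\frac{\rho}{1+\rho}\bb$ gives
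\[
m_\rho(f)\le e^{-\frac{\rho}{1+\rho}|b|^2}\,\PP(Z_\rho\in K_1\times K_2),
\]
and the right-hand side tends to $\beta+\delta$ as $\rho\to1$. By monotonicity,
\begin{equation}\label{e:mBound}
\beta\le m_\rho(f)\le(1+\varepsilon)\beta,\qquad0\le\rho<1.
\end{equation}
In particular $\delta\ge0$.

Now let $\rho\le\frac12$ and $\varepsilon\le1$. Since $b$ is an interior point of both sets, $\Lambda_\rho$ has a minimizer $\theta^*$. If $\theta^*=0$, then \eqref{e:mBound} is the assertion. Otherwise put $\sigma^2:=\int\langle\theta^*,x\rangle^2\,d\mu>0$.

\smallskip
\emph{Step 1: $\sigma^2\le C\varepsilon$.} Translating by $a\in\R^{2n}$, we see that the Legendre transform of $\Lambda_\rho$ satisfies
\[
\beta e^{-\Lambda_\rho^*(a)}=e^{-\frac12\langle a,\Sigma_\rho^{-1}a\rangle}\,m_\rho(f(\cdot+a)).
\]
We have $\Sigma_\rho^{-1}\le2\,\id_{2n}$ and $\Lambda_0^*(a)\ge\frac12|a|^2$. Hence Theorem \ref{t:Mono} gives
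\[
\Lambda_\rho^*(a)\le\Lambda_0^*(a)+\tfrac12|a|^2\le2\Lambda_0^*(a).
\]
By duality, $\Lambda_\rho(\theta)\ge2\Lambda_0(\theta/2)$. Combining this with \eqref{e:mBound} and \eqref{e:Laplace}, we obtain $1+\varepsilon\ge e^{2\Lambda_0(\theta^*/2)}\ge1+c\sigma^2$.

\smallskip
\emph{Step 2: the variance under the tilted measure.} Let $\mu^*$ be the probability measure whose density with respect to the law of $Z_\rho$ is proportional to $fe^{\langle\theta^*,\cdot\rangle}$. It is log-concave, and it is centered because $\nabla\Lambda_\rho(\theta^*)=0$. Put $v^2:=\int\langle\theta^*,x\rangle^2\,d\mu^*$. We claim that $v\le C\sigma$.

Let $S_i:=\{x_i\in\R^n:|\langle\theta_i^*,x_i\rangle|\le2\sigma\}$. Chebyshev's inequality gives $\mu_i(S_i)\ge\frac34$. Therefore, for every $\theta_i\in\R^n$,
\[
\int_{S_i}e^{\langle\theta_i,x_i\rangle}\,d\mu_i\ge\mu_i\big(S_i\cap\{\langle\theta_i,\cdot\rangle\ge0\}\big)\ge\frac1e-\frac14\ge\frac1{10}.
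\]
By Theorem \ref{t:Mono}, $m_\rho(f\one_{S_1\times S_2})\ge m_0(f\one_{S_1\times S_2})\ge\beta/100$. In view of \eqref{e:mBound}, this implies $\mu^*(S_1\times S_2)\ge1/200$. On the other hand, the bound on log-concave densities gives
\[
\mu^*(S_1\times S_2)\le\mu^*\big(|\langle\theta^*,\cdot\rangle|\le4\sigma\big)\le8\sigma/v.
\]
This proves the claim.

\smallskip
The two steps give $v^2\le C\varepsilon$. If $\varepsilon_0$ is small enough, then $v\le\frac12$, and \eqref{e:Laplace} yields
\[
\phi(\rho)=m_\rho(f)\int e^{-\langle\theta^*,x\rangle}\,d\mu^*\le\beta(1+\varepsilon)(1+C\varepsilon).\qedhere
\]
\end{proof}

\section{Proof of Theorems \ref{t:Main} and \ref{t:Sharp}}\label{s:Proof}
Since $\delta\ge0$, we may assume that $\omega>0$. Put
\[
d:=d_0+2\log(1/\omega),
\]
where $d_0\ge3$ is an absolute constant that will be chosen at the end. Until then, no constant depends on $d_0$. By \eqref{e:Apriori},
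\begin{equation}\label{e:d}
|b|^2\le\log(1/\beta)\le d,\qquad\omega\le2\beta d,\qquad e^{-d}\le\omega.
\end{equation}

\subsection{An analytic comparison function}
Define
\[
F(x_1,x_2):=\Tr\big(M^{(1)}_{1/4}(x_1)M^{(2)}_{1/4}(x_2)\big),\qquad\psi(s):=\E F\big(\tfrac{\sqrt3}2Z_{4s/3}\big),\quad|s|<\tfrac34.
\]

\begin{lemma}\label{l:Psi}
We have $0\le F\le12$ and $\psi(0)\ge\omega$. The function $\psi$ extends analytically to the complex disc $\{|s|<\frac34\}$, where $|\psi|\le12$.
\end{lemma}

\begin{proof}
By Lemma \ref{l:Heat}(2), $\|M^{(i)}_{1/4}\|_\HS^2\le\sup_{V\ge0}64Ve^{-2V}\le12$. These matrices are positive semi-definite, so $0\le F\le12$. By Lemma \ref{l:Heat}(4), $P_{3/4}M^{(i)}_{1/4}(0)\ge M(K_i)$, and this gives $\psi(0)\ge\omega$.

Let $N^{(i)}_k$ be the degree-$k$ Hermite component of $x\mapsto M^{(i)}_{1/4}(\frac{\sqrt3}2x)$. Mehler's formula gives
\[
\psi(s)=\sum_{k\ge0}\Big(\frac{4s}3\Big)^k\int\Tr\big(N^{(1)}_kN^{(2)}_k\big)\,d\gamma.
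\]
By the Cauchy--Schwarz inequality, the absolute values of the integrals sum to at most $12$.
\end{proof}

The function announced in the introduction is $\Psi(\tau):=\int_0^\tau\psi(s)\,ds$. The main estimate is the following.

\begin{proposition}\label{p:Key}
There is an absolute constant $C_1$ such that, for $0<2\tau\le\rho\le\frac12$,
\[
0\le\Psi(\tau)\le e^{-2d}+\frac{64}\rho\exp\Big(C_1\tau\big(\rho d+|b|\sqrt d\big)\Big)\big(\phi(\rho)-\beta\big).
\]
\end{proposition}

The factor $\rho$ in the exponent is essential for Theorem \ref{t:Sharp}, since it allows us to adapt $\rho$ to $\tau$.

\subsection{Proof of Proposition \ref{p:Key}}
We use the Gaussian Poincar\'e, concentration, logarithmic Sobolev and transport inequalities; see \cite{BGL}. For a random vector $q$, write $\Var q:=\E|q-\E q|^2$. If $h$ is a $\lambda$-Lipschitz map from $\R^n$ to a Euclidean space, then the following hold.
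\begin{itemize}
\item[(G1)] $\Var h(X)\le\E\|\nabla h(X)\|_\HS^2$.
\item[(G2)] If $\widetilde\PP$ is a probability measure with $\widetilde\PP\le e^\ell\,\PP$ and $\ell\ge1$, then
\[
\widetilde\E|h(X)|^2\le C\big(\E|h(X)|^2+\lambda^2\ell\big).
\]
This follows by integrating $\widetilde\PP(|h(X)|>\E|h(X)|+\lambda y)\le\min\{1,e^{\ell-y^2/2}\}$.
\item[(G3)] If $(X,X')$ has the law of $Z_\alpha$ with $0\le\alpha\le1$, then $\E[h(X)\,|\,X']$ is an $\alpha\lambda$-Lipschitz function of $X'$, and its variance is at most $\alpha^2\Var h(X)$.
\end{itemize}

Fix $0<2s\le\rho\le\frac12$. We work at the point \eqref{e:Path}, and write $B:=B_s=\sqrt sX$ and $q:=p+\bb$. Then \eqref{e:Change} reads
\begin{equation}\label{e:Displace}
z=(B,B)-D,\qquad D:=s\bb+rJq.
\end{equation}
Here $t\ge\frac34$ and $r/t\le\frac12$. So $\|(\id_{2n}+rJH)^{-1}\|\le2$, and $z$ and $q$ are $C$-Lipschitz functions of $B$. By Lemmas \ref{l:Heat} and \ref{l:Sub} and by \eqref{e:ULower}, we also have
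\begin{equation}\label{e:UBounds}
|\nabla_\xi U|^2+\|\nabla_\xi^2U\|_\HS^2\le CU.
\end{equation}

\begin{lemma}\label{l:Moments}
We have $\Var q\le Csd$ and $|\E q|\le Cs\sqrt d$.
\end{lemma}

\begin{proof}
Proposition \ref{p:Duhamel} and \eqref{e:d} give $\E e^{-U}\ge e^{-2d}$. Since $U\ge0$, it follows that $\PP(U\le3d)\ge e^{-2d}-e^{-3d}\ge e^{-3d}$. By \eqref{e:UBounds}, $\sqrt{1+U}$ is a $C$-Lipschitz function of $X$. Gaussian concentration therefore forces $\E\sqrt{1+U}\le C\sqrt d$, and then $\E U\le Cd$. By (G1) and \eqref{e:UBounds},
\[
\Var q\le2s\,\E\|\nabla_\xi^2U\|_\HS^2\le Csd.
\]

We turn to the mean, and abbreviate $V:=V^{(1)}_t$. Let $\gamma_s$ be the law of $B$, and consider the probability measure $d\nu:=e^{-V}d\gamma_s/\gamma(K_1)$. Since $s+t=1$,
\[
\int\nabla V\,d\nu=-\frac{\nabla P_1\one_{K_1}(0)}{\gamma(K_1)}=-b.
\]
The transport and logarithmic Sobolev inequalities for $\gamma_s$, Lemma \ref{l:Heat}(1), and Jensen's inequality bound the Wasserstein distance by
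\[
W_2(\nu,\gamma_s)^2\le s^2\int|\nabla V|^2\,d\nu\le\frac{2s^2}t\int V\,d\nu\le\frac{2s^2}t\log\frac1{\gamma(K_1)}\le Cs^2d.
\]
As $\nabla V$ is $t^{-1}$-Lipschitz, we obtain
\begin{equation}\label{e:MeanGrad}
|\E\nabla V(B)+b|\le Cs\sqrt d.
\end{equation}
By \eqref{e:Displace},
\[
q_1=\nabla V(B)+b-\overline A(sb+rq_2),\qquad\overline A:=\int_0^1\nabla^2V\big(B+\lambda(z_1-B)\big)\,d\lambda,
\]
and $0\le\overline A\le t^{-1}\id_n$. Let $u$ be a unit vector. By Lemma \ref{l:Heat}(3) and the Lipschitz bound on $z_1$, the Jacobian of $B\mapsto\overline Au$ has Hilbert--Schmidt norm at most $C$. Hence $\Var(\overline Au)\le Cs$ by (G1), and
\[
\big|\E\langle\overline Au,q_2\rangle\big|\le t^{-1}|\E q_2|+\sqrt{\Var(\overline Au)\Var q}\le t^{-1}|\E q_2|+Cs\sqrt d.
\]
Together with \eqref{e:MeanGrad} and $|b|\le\sqrt d$, this gives $|\E q_1|\le\frac12|\E q_2|+Cs\sqrt d$. The same holds with the indices exchanged, and the lemma follows.
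\end{proof}

We now remove the displacement $D$ by a change of measure and Jensen's inequality. This step plays the role that reverse hypercontractivity has in the work of Keller, Mossel, and Sen \cite{KMS} on increasing sets.

\begin{proof}[Proof of Proposition \ref{p:Key}]
Let $0<s\le\tau$, so that $(1-\rho)(\rho-s)\ge\rho/4$. By Proposition \ref{p:Duhamel}, it suffices to show that
\begin{equation}\label{e:Goal}
e^{\rho|b|^2}\,\E\big[\Tr(A_1A_2)e^{-U}\big]\ge\frac{\psi(s)}{16}\,e^{-C_1s(\rho d+|b|\sqrt d)}\quad\text{whenever }\psi(s)\ge e^{-2d}.
\end{equation}

Put $G:=P_{1/4}F$. It is positive because $\psi(0)>0$. Put also $g:=\log(12/G)\ge0$. The computation \eqref{e:Cumulant} applies to any bounded nonnegative function and shows that $\nabla^2g\le4\,\id_{2n}$. Thus $|\nabla g|^2\le8g$ by \eqref{e:Grad}. Let
\[
Y=(Y_1,Y_2):=(B,B)+\sqrt{t-\tfrac12}\;Z_0,
\]
where the standard Gaussian vector $Z_0$ is independent of $B$. Comparing covariances, we see that $\E G(Y)=\psi(s)$.

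By Lemma \ref{l:Heat}(4),
\[
\Tr(A_1A_2)\,e^{-U+r\langle p_1,p_2\rangle}=\Tr\big(M^{(1)}_t(z_1)M^{(2)}_t(z_2)\big)\ge\tfrac1{16}P_{t-1/4}F(z),
\]
and $P_{t-1/4}F(z)=\E[G(Y-D)\,|\,B]$ by \eqref{e:Displace}. Moreover,
\begin{align*}
g(Y-D)&\le g(Y)-\langle\nabla g(Y),D\rangle+2|D|^2,\\
\langle p_1,p_2\rangle&=|b|^2-\langle\bb,q\rangle+\langle q_1,q_2\rangle.
\end{align*}
Since $r\le\rho$, the left-hand side of \eqref{e:Goal} is at least $\frac1{16}\E[G(Y)e^{-R}]$, where
\[
R:=-\langle\nabla g(Y),D\rangle+2|D|^2-r\langle\bb,q\rangle+r\langle q_1,q_2\rangle.
\]
Let $\widetilde\PP$ be the probability measure with density $G(Y)/\psi(s)$ with respect to $\PP$. By Jensen's inequality, \eqref{e:Goal} follows once we prove
\begin{equation}\label{e:R}
\widetilde\E R\le Cs\big(\rho d+|b|\sqrt d\big).
\end{equation}

Since $\psi(s)\ge e^{-2d}$, we have $\widetilde\PP\le e^{3d}\,\PP$, and
\[
\widetilde\E|\nabla g(Y)|^2\le8\,\widetilde\E g(Y)\le8\log\widetilde\E e^{g(Y)}=8\log\frac{12}{\psi(s)}\le24d.
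\]
The vector $q$ is a $C\sqrt s$-Lipschitz function of $X$. Hence Lemma \ref{l:Moments} and (G2) give
\[
\widetilde\E|q|^2\le Csd.
\]
This suffices for the terms of $R$ that are quadratic in $q$.

In the terms that are linear in $q$, we may replace $q$ by $q':=\E[q\,|\,Y]$, because $\nabla g(Y)$ and the density of $\widetilde\PP$ are functions of $Y$. The vector $Y_1-Y_2$ is independent of $(B,Y_1+Y_2)$. Therefore $q'=\E[q\,|\,X']$, where $X':=(Y_1+Y_2)/\sqrt{1+2s}$. The pair $(X,X')$ has the law of $Z_\alpha$ with $\alpha^2=4s/(1+2s)$. By (G3) and Lemma \ref{l:Moments}, $q'$ is a $Cs$-Lipschitz function of $X'$, and
\[
\E|q'|^2\le|\E q|^2+4s\Var q\le Cs^2d.
\]
Now (G2) gives $\widetilde\E|q'|^2\le Cs^2d$.

Collecting these bounds and using the Cauchy--Schwarz inequality, we obtain
\[
\widetilde\E R\le C\sqrt d\,\big(s|b|+\rho s\sqrt d\big)+C\big(s^2|b|^2+\rho^2sd\big)+C\rho|b|s\sqrt d+C\rho sd.
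\]
Since $|b|\le\sqrt d$, this proves \eqref{e:R}.
\end{proof}

\subsection{Conclusion}
The last ingredient takes the place of the extremal lemma for power series in \cite{DNS}.

\begin{lemma}\label{l:Analytic}
Let $\kappa\ge1$. Let $h$ be analytic on $\{|w|<\frac34\}$, real on the real axis, and bounded in modulus by $e^{\kappa d}$. Then
\begin{align}
|h'(0)|&\le C\kappa^2d^2\Big(\sup_{[0,1/4]}|h|+e^{-2d}\Big),\label{e:Markov}\\
|h'(0)|&\le C\kappa d\Big(\sup_{[-1/4,1/4]}|h|+e^{-2d}\Big).\label{e:Bernstein}
\end{align}
\end{lemma}

\begin{proof}
Let $T$ be the Taylor polynomial of $h$ at $0$ of degree $N:=\lceil(\kappa+2)d\rceil$. Cauchy's estimates give $|h-T|\le e^{\kappa d}3^{-N}\le e^{-2d}$ on $[-\frac14,\frac14]$. The inequalities of Markov and Bernstein \cite[Section 5.1]{BE} state that $|T'(0)|\le8N^2\sup_{[0,1/4]}|T|$ and $|T'(0)|\le4N\sup_{[-1/4,1/4]}|T|$. Since $T'(0)=h'(0)$, the lemma follows.
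\end{proof}

By Lemma \ref{l:Psi}, $\Psi$ is analytic and bounded by $9$ on $\{|w|<\frac34\}$, with $\Psi(0)=0$ and $\Psi'(0)\ge\omega$.

\begin{proof}[Proof of Theorem \ref{t:Main}]
It suffices to show that $\delta\ge c\omega/d^2$ for a suitable absolute constant $d_0$. If $\delta>\varepsilon_0\beta$, then \eqref{e:d} gives $\delta\ge\varepsilon_0\omega/(2d)$. Otherwise Propositions \ref{p:Quasi} and \ref{p:Key}, with $\rho=\frac12$, give
\[
0\le\Psi(\tau)\le Ce^{2C_1d\tau}(\delta+e^{-2d}),\qquad0\le\tau\le\tfrac14.
\]
We apply \eqref{e:Markov} to $h(w):=e^{-2C_1dw}\Psi(w)$, with an absolute constant $\kappa$. Using \eqref{e:d}, we get
\[
\omega\le h'(0)\le Cd^2\delta+Cd^2e^{-d}\omega.
\]
Choose $d_0$ so large that $Cd^2e^{-d}\le\frac12$ for all $d\ge d_0$. Then $\omega\le2Cd^2\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:Sharp}]
Now $b=0$, so everything above applies to the pair $(K_1,-K_2)$ as well. Replacing $K_2$ by $-K_2$ leaves $\beta$, $\omega$ and $d$ unchanged, and it replaces $\psi(s)$ by $\psi(-s)$. Let $\delta_*$ be the sum of the deficits $\delta$ of the two pairs. It suffices to show that $\delta_*\ge c\omega/d$. As before, we may assume that $\delta_*\le\varepsilon_0\beta$.

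For $0<|\tau|\le\frac14$, choose
\[
\rho:=\max\Big\{2|\tau|,\ \frac1{2(1+d|\tau|)}\Big\}\le\frac12.
\]
Then $1/\rho\le2(1+d|\tau|)$ and $\rho d|\tau|\le2d\tau^2+\frac12$. We apply Propositions \ref{p:Quasi} and \ref{p:Key} to $(K_1,K_2)$ if $\tau>0$, and to $(K_1,-K_2)$ if $\tau<0$. This yields
\[
|\Psi(\tau)|\le C(1+d|\tau|)\,e^{2C_1d\tau^2}(\delta_*+e^{-2d}),\qquad|\tau|\le\tfrac14.
\]
Consequently the function
\[
h(w):=e^{-2C_1dw^2}\,\frac{\sin(dw)}{dw}\,\Psi(w)
\]
is bounded by $C(\delta_*+e^{-2d})$ on $[-\frac14,\frac14]$. It is also bounded by $e^{Cd}$ on the disc $\{|w|<\frac34\}$. By \eqref{e:Bernstein} and \eqref{e:d},
\[
\omega\le h'(0)\le Cd\,\delta_*+Cd\,e^{-d}\omega.
\]
For $d_0$ large, the last term is at most $\omega/2$, and the proof is complete.
\end{proof}

\section{Sharpness and the case of equality}\label{s:Equality}
\subsection{Sharpness of Theorem \ref{t:Sharp}}
The need for one logarithm was shown in \cite{DNS}. For completeness we give an example on the line. Let $\varphi$ be the standard Gaussian density, and let $K_1=[-1,1]$ and $K_2=[-a,a]$ with $a\ge1$. Then
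\[
M(K_2)=\int_{-a}^a(1-x^2)\,d\gamma=2a\varphi(a),\qquad\omega=4\varphi(1)\,a\varphi(a).
\]
Thus $\omega\to0$ as $a\to\infty$, and $\log(e/\omega)\le Ca^2$. On the other hand,
\[
\gamma(K_1\cap K_2)-\gamma(K_1)\gamma(K_2)=\gamma(K_1)\big(1-\gamma(K_2)\big)\le\frac{2\varphi(a)}a\le C\,\frac\omega{\log(e/\omega)}.
\]
Taking products with $\R^{n-1}$ gives the same example in every dimension.

\subsection{The case of equality}
We finally check that $\omega=0$ is equivalent to \eqref{e:Split}. If \eqref{e:Split} holds, then $M(K_1)$ vanishes on $E$ and $M(K_2)$ vanishes on $E^\perp$, so $\omega=0$.

For the converse, suppose first that $M(K)u=0$ for a convex set $K$ and a vector $u$. The lower bound in Lemma \ref{l:Heat}(4) shows that $\partial_u^2V_t\equiv0$ for $0<t<1$. On each line parallel to $u$, the function $V_t$ is then affine and nonnegative, hence constant. Letting $t\to0$, we see that $K$ is invariant under translations along $u$, up to null sets. Now if $\omega=0$, then $M(K_1)M(K_2)=0$, since both matrices are positive semi-definite. So $E:=\ker M(K_1)$ satisfies $E^\perp\subset\ker M(K_2)$, and \eqref{e:Split} follows.

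Under \eqref{e:Split}, a common barycenter is orthogonal to both $E$ and $E^\perp$, and hence is zero. Theorem \ref{t:Main} therefore recovers the characterization of equality in \cite{NT}, without the splitting theorem for metric measure spaces used there.

\end{document}
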